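\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Nrd}{Nrd}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zl}{\mathbb{Z}_{(\ell)}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\ua}{\underline{a}}
\newcommand{\oo}{\otimes}
\newcommand{\bA}{\overline{A}_0}
\newcommand{\map}[1]{\xrightarrow{\ #1\ }}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
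\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exams}[equation]{Examples}

\title[Norm varieties and annihilators of symbols]
{Norm varieties and annihilators of symbols in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\underline{a}$ be a symbol in the mod-$\ell$ Milnor $K$-theory of a field
$k$ of characteristic different from $\ell$. We construct a norm variety for
$\underline{a}$ and use it to determine the ideal generated by $\underline{a}$
and its annihilator, extending results known in characteristic~$0$. We also
show that the annihilator is generated in degree one when $k$ is
$\ell$-special, and that the norm on reduced zero-cycles with coefficients in
$K^M_i$ is injective at $\ell$ for every $i$.
\end{abstract}

\maketitle

Let $\ell$ be a prime, $k$ a field of characteristic different from $\ell$, and
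$\ua=\{a_1,\dots,a_n\}$ a nonzero symbol in $K^M_n(k)/\ell$. In
characteristic~$0$, the ideal $(\ua)$ and its annihilator $\ann(\ua)$ can be
read off from a \emph{norm variety} for $\ua$ (Definition~\ref{def:norm}). This
is due to Orlov, Vishik and Voevodsky \cite[2.1]{OVV} for $\ell=2$, and to
Weibel and Zakharevich \cite[0.1]{WZ}, Merkurjev and Suslin \cite[2.1]{MS2} and
Yagita \cite[10.3]{Y} in general. For $\ell=2$ one knows in addition that
$\ann(\ua)$ is generated in degree one \cite[3.3]{OVV}. Does the description
survive in positive characteristic, and are there generators of degree one when
$\ell$ is odd?

Our main result removes the restriction to characteristic~$0$ from
\cite[0.1]{WZ}. Parts (b) and (c) sharpen that theorem in characteristic~$0$
as well. Recall that a field is \emph{$\ell$-special} if the degree of each of
its finite extensions is a power of $\ell$.

\begin{thm}\label{thm:main}
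Let $k$ be any field with $\mathrm{char}\,k\ne\ell$, and let $\ua$ be a nonzero
symbol in $K^M_n(k)/\ell$. Then $\ua$ has a norm variety, and for every norm
variety $X$ of $\ua$:
\begin{itemize}
\item[(a)] the kernel of $K^M_*(k)/\ell\to K^M_*(k(X))/\ell$ is $(\ua)$;
\item[(b)] $\ann(\ua)$ is additively generated by the norms $N(\alpha)$,
$\alpha\in K^M_*(k(x))$, where $x$ runs over the closed points of $X$ whose
degree is not divisible by $\ell^2$;
\item[(c)] if $k$ is $\ell$-special, the ideal $\ann(\ua)$ is generated in
degree one, by the norms $N(\beta)$ with $\beta\in k(x)^\times$ and $x\in X$ a
closed point of degree $\ell$.
\end{itemize}
\end{thm}

\begin{exams}
Suppose that $k$ is $\ell$-special. If $\ua\cup\sum\{x_j,y_j\}=0$, part (c)
allows us to rewrite $\sum\{x_j,y_j\}$ as a sum $\sum\{u_j,v_j\}$ in which every
$\{\ua,u_j\}$ vanishes. If $n=2$ and $A$ is the cyclic algebra attached to
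$\ua$, it says that $\ann(\ua)$ consists of the sums of symbols
$\{\Nrd(z),c_2,\dots,c_i\}$ with $z\in A^\times$ and $c_j\in k^\times$.

Over an arbitrary field, (c) and a transfer argument show that $\ann(\ua)$ is
additively generated by the elements $N_{F/k}(\{u\}\cup y)$, where $[F:k]$ is
prime to $\ell$, $y\in K^M_*(F)/\ell$ and $\{\ua,u\}=0$ over $F$.

The hypothesis $\mathrm{char}\,k\neq\ell$ cannot be dropped. In
characteristic $\ell$, the Bloch--Gabber--Kato theorem shows that $K^M_*/\ell$
injects under separable extensions, so no smooth variety splits $\ua$.
\end{exams}

Two obstacles in positive characteristic are listed in \cite[0.6]{WZ}: the
existence of norm varieties, and the nonvanishing of their characteristic number
$s_d$ modulo $\ell^2$. We remove both by constructing norm varieties with good
reduction at every prime other than $\ell$. Let $\zeta$ be a primitive $\ell$-th
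root of unity, and set
\[
S_n=\Spec\Z[1/\ell,\zeta][t_1^{\pm1},\dots,t_n^{\pm1}].
\]
If $F$ is a field, an $F$-point of $S_n$ is a choice of $\zeta$ in $F$ and a
sequence $\ua$ of $n$ units.

\begin{thm}\label{thm:family}
For each $n\ge1$ there is a smooth projective morphism $\V_n\to S_n$, of
relative dimension $d=\ell^{n-1}-1$, whose fiber $V_{\ua}$ over any
$\ua\in S_n(F)$ has the following properties.
\begin{itemize}
\item[(a)] $V_{\ua}$ has a closed point of degree prime to $\ell$ if and only if
$\ua$ vanishes in $K^M_n(F)/\ell$.
\item[(b)] If $n\ge2$, then $V_{\ua}$ is geometrically irreducible,
$s_d(V_{\ua})\not\equiv0\pmod{\ell^2}$, and there is a morphism
$V_{(a_1,\dots,a_{n-1})}\to V_{\ua}$.
\end{itemize}
\end{thm}

The norms in Theorem~\ref{thm:main}(b) factor through a map
$\pi_*:\bA(X,K_i)\to K^M_i(k)$, recalled in Section~\ref{sec:norms}; its source
is written $\bar H_{-i,-i}(X)$ in \cite{WZ}. Question~0.4 of that paper asks
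when $\pi_*$ is injective. Under the hypotheses made there, it always is.

\begin{thm}\label{thm:seq}
With $k$, $\ua$ and $X$ as in Theorem~\ref{thm:main}, the sequence
\[
0\to\bA(X,K_i)_{(\ell)}\map{\pi_*}K^M_i(k)_{(\ell)}\map{\ua\cup}
K^M_{i+n}(k)/\ell\to K^M_{i+n}(k(X))/\ell
\]
is exact for all $i\ge0$. If $X$ has a zero-cycle of degree $\ell$, it is exact
without localizing at $\ell$.
\end{thm}

We have not been able to remove the hypothesis on $k$ from
Theorem~\ref{thm:main}(c).

\begin{question}\label{q:degree1}
Is $\ann(\ua)$ generated in degree one over every field?
\end{question}

For $n=1$ and $\zeta\in k$, Positselski \cite{P} gave an affirmative answer when
$k$ has no proper extension of degree $\le\ell/2$; this covers all fields if
$\ell\le3$. We add the case $\ell=3$, $n=2$ in Proposition~\ref{prop:three}. For
$\ell\ge5$ we do not know the answer even when $n=1$, where it would follow from
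an affirmative answer to \cite[Question 0.5]{WZ}.

\begin{rem}
The varieties $V_{\ua}$ are a variant of Rost's construction \cite[\S2]{SJ},
with cyclic powers in place of symmetric powers. The quotients that occur are
then tame, and can be resolved over $S_n$ by a theorem of Bergh \cite{B}. This
lets us specialize Voevodsky's Rost motive from characteristic~$0$. The use of
the operations $Q_i$ in Section~\ref{sec:exact} comes from \cite{OVV}. We do not
need Voevodsky's identification of a symmetric power operation with
$\beta P^b$, which is proved in \cite{Vl} in characteristic~$0$.

Theorem~\ref{thm:main}(c) rests on the factorization theorem behind Rost's Norm
Principle \cite[\S9]{HW09}. In characteristic~$0$, the case $i=1$ of
Theorem~\ref{thm:seq} is due to Rost and Voevodsky. In that characteristic,
Merkurjev and Suslin \cite{MS2} computed the motivic cohomology of the
\v{C}ech scheme of $X$, and used it to prove that the reduced norm on $K_2$ is
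injective for algebras of square-free degree. Propositions~\ref{prop:period} and
\ref{prop:vanish} redo part of their computation in every characteristic other
than $\ell$.
\end{rem}

\subsection*{Notation and conventions}
All fields have characteristic different from $\ell$. An $\ell$-special field is
perfect and contains $\zeta$, and its finite extensions are towers of cyclic
extensions of degree $\ell$. Every field has an \emph{$\ell$-special closure}:
an $\ell$-special field which is a union of finite extensions of degree prime to
$\ell$.

For perfect $k$, $\DM$ is Voevodsky's category of (not necessarily effective)
motives with coefficients in $\Zl$. Its unit is $\one$, and $\LL=\Zl(1)[2]$.
Chow motives form a full subcategory, and $\Hom(M,M'[j])=0$ for Chow motives
$M,M'$ and $j>0$. We put $d=\ell^{n-1}-1$ and $b=d/(\ell-1)$, so that
$d+b=b\ell$. References to \cite{WZ} use the numbering of the arXiv version.

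\section{Norms and specialization}\label{sec:norms}

For a smooth projective $k$-scheme $X$, let $A_0(X,K_i)$ be the cokernel of the
tame symbol
\[
\bigoplus\nolimits_{y\in X_{(1)}}K^M_{i+1}(k(y))\to
\bigoplus\nolimits_{x\in X_{(0)}}K^M_i(k(x)),
\]
and let $\bA(X,K_i)$ be the coequalizer of the two projections
$A_0(X\times X,K_i)\rightrightarrows A_0(X,K_i)$. The norms $N_{k(x)/k}$ define
maps $\pi_*$ from both groups to $K^M_i(k)$; see \cite{R}. If $k$ is perfect and
$X$ has pure dimension $m$, then by \cite[1.1 and 1.3]{WZ}
\begin{equation}\label{eq:A0}
A_0(X,K_i)_{(\ell)}\cong H_{-i,-i}(X,\Zl)\cong H^{2m+i,m+i}(X,\Zl).
\end{equation}
On cohomology, $\pi_*$ is the pullback along the fundamental class
$[X]:\LL^m\to M(X)$. Since $H^{p,q}(X,\Zl)=0$ for $p>q+m$, we also have
$H^{2m+i,m+i}(X,\Z/\ell)\cong A_0(X,K_i)/\ell$.

We say that a morphism $M(X)\to M(Y)$ is \emph{over $\one$} if it commutes with
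the projections to $\one$.

\begin{lem}\label{lem:corr}
Let $X$ and $Y$ be smooth and projective over a perfect field. A morphism
$f:M(X)\to M(Y)$ over $\one$ induces a map
$\bA(X,K_i)_{(\ell)}\to\bA(Y,K_i)_{(\ell)}$ commuting with $\pi_*$. If $X=Y$,
this map is the identity.
\end{lem}

\begin{proof}
The first assertion holds because $f\oo f$ commutes with both projections. If
$X=Y$ and $z\in H_{-i,-i}(X,\Zl)$, the two projections of
$(1\oo f)_*\Delta_*z$ are $z$ and $f_*z$.
\end{proof}

Let $K$ be a discretely valued field with residue field $k$. A uniformizer
$\varpi$ determines a ring homomorphism
\[
s_\varpi:K^M_*(K)/\ell\to K^M_*(k)/\ell
\]
sending $\{u\varpi^m\}$ to $\{\bar u\}$ for each unit $u$. If $K$ is complete,
the $1$-units are $\ell$-th powers, so $\{\bar u\}\mapsto\{u\}$ defines a ring
homomorphism which is a section of $s_\varpi$. We write it as
$y\mapsto\tilde y$.

\begin{lem}\label{lem:points}
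Let $X$ be a smooth irreducible $k$-variety. If $y\in K^M_*(k)/\ell$ vanishes in
$k(X)$, it vanishes in every field $F$ over $k$ with $X(F)\neq\emptyset$.
\end{lem}

\begin{proof}
The class $y$ vanishes in the function field of the component of $X_F$
containing the given point. Apply the specialization maps attached to a regular
system of parameters at that point.
\end{proof}

\section{Norm varieties}\label{sec:normvar}

\begin{defn}\label{def:norm}
A field over $k$ is a \emph{splitting field} of $\ua$ if $\ua$ vanishes in it. A
\emph{norm variety} for $\ua$ is a smooth projective irreducible variety $X$ of
dimension $d$ such that $k(X)$ is a splitting field, and $X$ has a closed point
of degree prime to $\ell$ over every splitting field.
\end{defn}

This is the definition used in \cite{WZ} and \cite{HW09}. By
Lemma~\ref{lem:points}, all residue fields of $X$ split $\ua$, and a class
vanishes in $k(X)$ if and only if it vanishes in every splitting field.

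Let $\X$ be the motive of the \v{C}ech simplicial scheme
$\check C(X):p\mapsto X^{p+1}$. The projection $\X\to\one$ becomes an
isomorphism after tensoring with $M(X)$ or with $\X$. Since $\X$ is built from
the motives $M(X^{p+1})$, we have $\X\oo T=0$ whenever $M(X)\oo T=0$.

We take the following results of Rost and Voevodsky from characteristic~$0$.

\begin{thm}\label{thm:char0}
Suppose that $\mathrm{char}\,k=0$, $\zeta\in k$ and $n\ge2$. Let $X$ be a
geometrically irreducible norm variety for $\ua\ne0$.
\begin{enumerate}
\item[(i)] $s_d(X)\not\equiv0\pmod{\ell^2}$.
\item[(ii)] If $k$ is $\ell$-special and $\{\ua,c\}=0$, then $c$ is a norm from
a splitting field of degree $\ell$.
\item[(iii)] There is a direct summand $R$ of $M(X)$, through which the
projection $M(X)\to\one$ factors, and there are distinguished triangles
\[
D\oo\LL^b\to R\to\X\to,\qquad\qquad \X\oo\LL^d\to R\to D\to,
\]
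in which $R\to\X$ is the structure map.
\end{enumerate}
\end{thm}

\begin{proof}
For (i), see \cite[1.21]{SJ} and \cite[\S2]{WZ}. In (ii), $c$ is in the image of
$\bA(X,K_1)$ by \cite[0.1(b)]{WZ}. For odd $\ell$, every element of that group
is supported at a single point of degree $\ell$ \cite[0.7(3)]{HW09}. For
$\ell=2$, $c$ is a value of the Pfister form of $\ua$, and hence of a binary
subform representing $1$. Part (iii) is proved in \cite[\S5]{Vl} and
\cite[Ch.\,5]{HW}; we have quoted it from \cite[2.4]{WZ}.
\end{proof}

Let $G=\Z/\ell$. The next lemma replaces resolution of singularities.

\begin{lem}\label{lem:resolve}
Let $Z$ be a smooth projective $S_n$-scheme with geometrically irreducible
fibers. Suppose that $G$ acts on $Z$ over $S_n$, and that the free locus
$Z^\circ$ meets every fiber. Then $Z^\circ/G$ is an open subscheme of a smooth
projective $S_n$-scheme with geometrically irreducible fibers.
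\end{lem}

\begin{proof}
The stack $[Z/G]$ is smooth and tame over $S_n$. Its stabilizers are
diagonalizable, because $G\cong\mu_\ell$ over $S_n$. For such a stack,
\cite[Theorem 1.2]{B} provides a sequence of blow-ups and root constructions
after which the coarse space $\V$ is smooth over $S_n$. The centers are smooth
over $S_n$ and of positive codimension, and the sequence is functorial for base
change and for smooth stabilizer-preserving maps.

The sequence attached to $S_n$ itself is trivial. Functoriality for the two maps
$[Z/G]\leftarrow Z^\circ/G\to S_n$ therefore shows that $Z^\circ/G$ is not
modified. Each step preserves the irreducibility of the geometric fibers. A root
construction does not change the coarse space, and a blow-up replaces it by the
Proj of the direct image of a Rees algebra, which is finitely generated. Hence
$\V$ is projective over $Z/G$, and so over $S_n$.
\end{proof}

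For a unit $t$, let $P_t$ be $\PP^{\ell-1}$ with the action of $G$ generated by
\[
(x_1:\dots:x_\ell)\mapsto(x_2:\dots:x_\ell:tx_1).
\]
The point $o=(1:0:\dots:0)$ has trivial stabilizer. The functions
$\beta_j=x_{j+1}/x_j$ (for $j<\ell$) and $\beta_\ell=tx_1/x_\ell$ are permuted
cyclically by $G$, and they identify the open set $x_1\cdots x_\ell\ne0$ with
the variety $\beta_1\cdots\beta_\ell=t$.

We define $\V_1$ to be the $G$-torsor $T^\ell=t_1$ over $S_1$, and put
$\V_2=(\V_1\times P_{t_2})/G$. For $n\ge3$, we obtain $\V_n$ by applying
Lemma~\ref{lem:resolve} to
\[
Z=(\V_{n-1})^\ell\times P_{t_n},
\]
where $G$ permutes the first $\ell$ factors cyclically. All products are taken
after base change to $S_n$.

\begin{proof}[Proof of Theorem~\ref{thm:family}]
The relative dimension is $d$, since
$\ell(\ell^{n-2}-1)+(\ell-1)=\ell^{n-1}-1$. The fibers are geometrically
irreducible for $n\ge2$. The morphism in (b) sends $y$ to the class of $(y,o)$
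if $n=2$, and to the class of $(y,\dots,y,o)\in Z^\circ$ if $n\ge3$.

Part (a) is Kummer theory for $n=1$. For $n=2$ it is classical, because
$V_{\ua}$ is the Severi--Brauer variety of a cyclic algebra representing
$\pm\ua$. Let $n\ge3$ and argue by induction. Put $\ua'=(a_1,\dots,a_{n-1})$ and
$Y=V_{\ua'}$, and write $Z=Y^\ell\times P_{a_n}$ for the fiber over $\ua$.

The cyclic extension $F(Z)$ of $F(V_{\ua})$ splits $\ua'$, and $a_n$ is the norm
of $\beta_1$. By the projection formula, $F(V_{\ua})$ splits $\ua$. By
Lemma~\ref{lem:points} and a transfer argument, $\ua=0$ if $V_{\ua}$ has a
closed point of degree prime to $\ell$.

Conversely, suppose that $\ua=0$. We may assume that $F$ is $\ell$-special.
First let $\mathrm{char}\,F=0$. If $\ua'=0$, then $Y$ has an $F$-point, and
hence so does $V_{\ua}$. Otherwise Theorem~\ref{thm:char0}(ii) gives
$a_n=N_{L/F}(\beta)$, where $L/F$ is cyclic of degree $\ell$ and splits $\ua'$.
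Since $L$ is $\ell$-special, there is a point $y\in Y(L)$. The conjugates of $y$
and $\beta$ form an $F$-point of the twist of $Z$ by $L/F$. This twist is smooth
and admits a rational map to the projective variety $V_{\ua}$, so
$V_{\ua}(F)\ne\emptyset$ by the Lang--Nishimura lemma.

If $\mathrm{char}\,F>0$, lift $\ua$ to a point of $S_n$ with values in the Witt
ring $W(F)$. The lifted symbol $\tilde{\ua}$ vanishes over the fraction field,
so the generic fiber has a closed point of degree prime to $\ell$. It
specializes to a zero-cycle of the same degree on $V_{\ua}$. This proves (a).

Finally, Chern numbers are constant in the family $\V_n$, because $S_n$ is
connected. By (a), the generic fiber is a norm variety for the nonzero symbol
$\{t_1,\dots,t_n\}$ in characteristic~$0$. Now apply
Theorem~\ref{thm:char0}(i).
\end{proof}

If $\zeta\in k$ and $\ua\ne0$, Theorem~\ref{thm:family}(a) shows that $V_{\ua}$
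is a norm variety. In general, $[k(\zeta):k]$ is prime to $\ell$, so the variety
$V_{\ua}$ over $k(\zeta)$ is a norm variety when regarded over $k$.

The triangles in Theorem~\ref{thm:char0}(iii) involve objects which are not Chow
motives. In order to specialize them, we recast them as identities between
algebraic cycles.

\begin{defn}
A \emph{Rost complex} on $X$ consists of a direct summand $R$ of $M(X)$ and
morphisms $\iota:\LL^d\to R$, $\theta:R\oo\LL^b\to R$ and $\epsilon:R\to\one$,
such that
\[
0\to\LL^{b\ell}\map{\iota\oo\LL^b}R\oo\LL^b\map{\theta}R\map{\epsilon}\one\to0
\]
is a complex which becomes split exact after tensoring with $M(X)$.
\end{defn}

\begin{prop}\label{prop:complex}
If $k$ is perfect, $\zeta\in k$ and $\ua\neq0$, then $X=V_{\ua}$ carries a Rost
complex.
\end{prop}

\begin{proof}
If $n=1$, take $R=M(X)$ and $\theta=1-\sigma$, where $\sigma$ generates $G$; let
$\iota$ be the transfer and $\epsilon$ the projection. After tensoring with
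$M(X)$ we get the tensor product of $M(X)$ with the split exact complex of
abelian groups $0\to\Z\to\Z[G]\to\Z[G]\to\Z\to0$.

Let $n\ge2$ and $\mathrm{char}\,k=0$, and use Theorem~\ref{thm:char0}(iii). Let
$\epsilon$ be the projection and $\theta$ the composite
$R\oo\LL^b\to D\oo\LL^b\to R$. The cone of $\X\to\one$ is killed by tensoring
with the dual $M(X)\oo\LL^{-d}$ of $M(X)$. Hence
\[
\Hom(\LL^m,R)\cong\Hom(\X\oo\LL^m,R)\qquad\text{for all }m.
\]
Thus $\X\oo\LL^d\to R$ extends uniquely to a map $\iota:\LL^d\to R$, and
$\theta\circ(\iota\oo\LL^b)=0$. Clearly $\epsilon\theta=0$.

Tensor both triangles with $M(X)$. The first one splits, because the diagonal of
$X$ gives a section of $M(X)\oo R\to M(X)$. Therefore $M(X)\oo D$ is a Chow
motive, and the second triangle splits because its boundary map lies in
$\Hom(M(X)\oo D,M(X)\oo\LL^d[1])=0$. Splicing the two split sequences gives the
required exactness.

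If $\mathrm{char}\,k>0$, lift $\ua$ to $S_n(W(k))$. Then $X$ is the special
fiber of a smooth projective $W(k)$-scheme whose generic fiber $\tilde X$ is a
norm variety for $\tilde{\ua}\ne0$. The specialization maps
$CH^*(\tilde X^m)\to CH^*(X^m)$ commute with products, pullbacks and
pushforwards \cite[\S20.3]{F}. They therefore respect identities, composites and
tensor products of correspondences. The projector defining $R$, the three
differentials and a contracting homotopy are cycles on powers of $\tilde X$,
subject to relations expressed by these operations. Their specializations form a
Rost complex on $X$.
\end{proof}

\begin{rem}\label{rem:iota}
The group $\Hom(\LL^d,M(X))$ is free of rank one over $\Zl$, so the composite of
$\iota$ with $R\to M(X)$ is $\lambda[X]$ for some $\lambda\in\Zl$. Since
$M(X)\oo\iota$ is a split injection, $\lambda\ne0$. It follows that the
projector $e$ defining $R$ fixes $[X]$. Equivalently, its transpose $e^t$ is a
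morphism over $\one$.
\end{rem}

\section{Reducing to $\ell$-special fields}\label{sec:reduce}

Theorems~\ref{thm:main} and \ref{thm:seq} follow from a statement about the
single variety $V_{\ua}$.

\begin{thm}\label{thm:special}
Let $\ua$ be a nonzero symbol over an $\ell$-special field $k$.
\begin{enumerate}
\item[(i)] The kernel of $K^M_*(k)/\ell\to K^M_*(k(V_{\ua}))/\ell$ is $(\ua)$.
\item[(ii)] Every element of $\ann(\ua)$ is a sum of norms from finite splitting
fields.
\item[(iii)] The map $\pi_*:\bA(V_{\ua},K_i)_{(\ell)}\to K^M_i(k)_{(\ell)}$ is
injective for all $i$.
\item[(iv)] The ideal $\ann(\ua)$ is generated by the norms $N_{L/k}(\beta)$,
where $L$ is a splitting field of degree $\ell$ and $\beta\in L^\times$.
\end{enumerate}
\end{thm}

We prove (i) and (ii) in Section~\ref{sec:exact}, (iii) in
Section~\ref{sec:first} and (iv) in Section~\ref{sec:gens}. In the rest of this
section, $k$ is arbitrary, $X$ is any norm variety for $\ua$, $k'$ is an
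$\ell$-special closure of $k$, and $V$ is the variety $V_{\ua}$ over $k'$.

\begin{prop}
Theorem~\ref{thm:special} implies Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
The existence of $X$ was proved in Section~\ref{sec:normvar}. The ideal $(\ua)$
vanishes in $k(X)$, and norms from closed points of $X$ annihilate $\ua$ by the
projection formula.

If $y$ vanishes in $k(X)$, it vanishes in the splitting field $k'(V)$. By (i),
$y$ becomes a multiple of $\ua$ over $k'$, and hence over a finite subextension
$k_1$. Applying $N_{k_1/k}$ shows that $[k_1:k]\,y\in(\ua)$, which proves (a).

If $y\in\ann(\ua)$, then by (iv) and the projection formula $y_{k'}$ is a sum of
norms from splitting fields of degree $\ell$ over $k'$. These fields are
$\ell$-special, so $X$ has a point in each of them. Descending to a finite
subextension $k_1$, we get
\[
[k_1:k]\,y=\sum N_{L_j/k}(\gamma_j),\qquad [L_j:k_1]=\ell,\quad
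X(L_j)\neq\emptyset.
\]
The image of $\Spec L_j\to X$ is a closed point whose degree divides
$\ell\,[k_1:k]$. This proves (b). If $k=k'$, such a point has degree exactly
$\ell$, so (iv) gives (c).
\end{proof}

\begin{prop}\label{prop:seq}
Theorem~\ref{thm:special} implies Theorem~\ref{thm:seq}.
\end{prop}

\begin{proof}
Since $k(\sqrt[\ell]{a_1})$ splits $\ua$, the variety $X$ has a closed point
whose degree is not divisible by $\ell^2$. Hence the image of $\pi_*$ contains
$\ell K^M_i(k)_{(\ell)}$. Together with Theorem~\ref{thm:main}, this gives
exactness except at the first term.

By a transfer argument, $\bA(X,K_i)_{(\ell)}$ injects into
$\bA(X_{k'},K_i)_{(\ell)}$. Each of $X_{k'}$ and $V$ has a closed point of
degree prime to $\ell$ over every generic point of the other. The closures of
these points, divided by their degrees, give morphisms
$M(X_{k'})\to M(V)\to M(X_{k'})$ over $\one$. By Lemma~\ref{lem:corr} and (iii),
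$\pi_*$ is injective on $\bA(X_{k'},K_i)_{(\ell)}$.

Finally, let $w$ be a zero-cycle of degree $\ell$. For $z\in A_0(X,K_i)$, the
two projections of $z\times w$ are $\ell z$ and $\pi_*(z)\,w$. So the kernel of
$\pi_*$ on $\bA(X,K_i)$ is killed by $\ell$, as is its cokernel. The homology of
the unlocalized sequence is thus killed by $\ell$ and vanishes after localizing
at $\ell$. It is therefore zero.
\end{proof}

\begin{rem}
Theorem~\ref{thm:seq} contradicts \cite[Example 1.5]{WZ}, which asserts that
$\pi_*$ is not injective for $\ell=3$, $i=1$ and $X=\Spec E$, where
$E=\Q(\sqrt[3]2)$. This case can be checked by hand. Let $F=E(\zeta)$, and let
$\sigma$ generate the Galois group of $F/\Q(\zeta)$. The elements
$N_{F/E}(z/\sigma z)$, $z\in F^\times$, are trivial in $\bA(X,K_1)$. If
$x\in E^\times$ has norm $1$, then $x^2=N_{F/E}(x)$ has this form, by Hilbert's
Theorem 90 for $\sigma$. The class of $x^3$ is also trivial, by the last
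paragraph of the proof above. Hence the class of $x$ is trivial.
\end{rem}

\section{The exact sequence}\label{sec:exact}

Until the end of Section~\ref{sec:first}, $k$ is $\ell$-special and
$X=V_{\ua}$. We fix a Rost complex on $X$ and put $r=b\ell+2$. For $A=\Z/\ell$
or $\Zl$, and $T$ in $\DM$, set
\[
\HH^j(T;A)=\bigoplus\nolimits_q H^{q+j,q}(T,A).
\]
We omit $A$ when it is $\Z/\ell$. Thus $\HH^0(k)=K^M_*(k)/\ell$, and
$\HH^j(k;A)=0$ for $j>0$. Since $R$ is a summand of $M(X)$, we have
$\HH^j(R;A)=0$ for $j>d$.

\begin{prop}\label{prop:period}
There is a class $\eta\in H^{2b\ell+2,b\ell}(\X,\Zl)$ such that, for both
choices of $A$, multiplication by $\eta$ is an isomorphism
$\HH^j(\X;A)\to\HH^{j+r}(\X;A)$ for $j\ge1$, and there is an exact sequence
\[
\HH^{r-1}(\X;A)\to\frac{\HH^d(R;A)}{\theta^*\HH^{b\ell}(R;A)}
\map{\iota^*}\HH^0(\X;A)\map{\eta}\HH^r(\X;A)\to0.
\]
Here $\iota^*$ is the pullback along $\X\oo\LL^d\to\LL^d\to R$.
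\end{prop}

\begin{proof}
Let $C$ be the cone of $\theta$. We may lift $(\iota\oo\LL^b)[1]$ to a map
$\iota':\LL^{b\ell}[1]\to C$, and extend $\epsilon$ to a map
$\epsilon':C\to\one$. Their composite lies in $H^{-2b\ell-1,-b\ell}(k,\Zl)=0$.
Hence $\epsilon'$ factors through a map $C'\to\one$, where $C'$ is the cone of
$\iota'$.

After tensoring with $M(X)$, the map $\theta$ is the direct sum of an
isomorphism and the zero map $M(X)\oo\LL^{b\ell}\to M(X)$. Therefore
\[
M(X)\oo C\cong\bigl(M(X)\oo\LL^{b\ell}[1]\bigr)\oplus M(X).
\]
The first component of $\iota'$ is the identity, and $\epsilon'$ is the identity
on the second summand. So $C'\to\one$ becomes an isomorphism after tensoring
with $M(X)$, and hence after tensoring with $\X$. Since $\X\oo C\cong C$,
tensoring the triangle defining $C'$ with $\X$ gives a distinguished triangle
\[
\X\oo\LL^{b\ell}[1]\to C\to\X\to\X\oo\LL^{b\ell}[2].
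\]
Let $\eta$ be the composite of the last map with the projection to
$\LL^{b\ell}[2]$. Both projections $\X\oo\X\to\X$ are inverse to the diagonal,
so the last map acts on cohomology as multiplication by $\eta$. We obtain exact
sequences
\[
\HH^{j+r-1}(\X;A)\to\HH^{j+r-1}(C;A)\to\HH^j(\X;A)\map{\eta}
\HH^{j+r}(\X;A)\to\HH^{j+r}(C;A).
\]
The triangle defining $C$ gives exact sequences
\[
\HH^{m-1}(R;A)\map{\theta^*}\HH^{m-1-b}(R;A)\to\HH^m(C;A)\to\HH^m(R;A).
\]
These show that $\HH^m(C;A)=0$ for $m\ge r$, and that $\HH^{r-1}(C;A)$ is the
quotient of $\HH^d(R;A)$ displayed in the statement. The proposition follows.
\end{proof}

The next lemma is a consequence of the norm residue theorem, and holds in every
characteristic other than $\ell$. It is proved in \cite[\S2]{OVV} for $\ell=2$
and in \cite[4.2, 4.4 and 4.5]{WZ} in general.

\begin{lem}\label{lem:BL}
The map $\HH^j(k)\to\HH^j(\X)$ is an isomorphism for $j\le0$. Multiplication by
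$\zeta\in H^{0,1}(k,\Z/\ell)$ identifies $\HH^1(\X)$, as a
$K^M_*(k)/\ell$-module, with the kernel of
$K^M_*(k)/\ell\to K^M_*(k(X))/\ell$.
\end{lem}

In particular, $\ua$ corresponds to a nonzero class
$\delta\in H^{n,n-1}(\X,\Z/\ell)$.

We use the Milnor operations $Q_i$ of \cite[\S13]{Vops}. The operation $Q_i$ has
bidegree $(2\ell^i-1,\ell^i-1)$, so it maps $\HH^j$ to $\HH^{j+\ell^i}$, and
$Q_0$ is the Bockstein. The $Q_i$ anticommute and have square zero. Their Cartan
formula shows that
\begin{equation}\label{eq:cartan}
Q_i(xy)=Q_i(x)\,y\qquad\text{if } Q_0y=\dots=Q_iy=0,
\end{equation}
also when $\ell=2$. This applies to all $y\in K^M_*(k)/\ell$.

\begin{lem}\label{lem:margolis}
Let $H=\bigoplus_{j\ge1}\HH^j(\X)$. For $0\le i<n$, the kernel of $Q_i$ on $H$
is $Q_iH$. In particular, $Q_i$ is injective on $\HH^j(\X)$ for
$1\le j\le\ell^i$. Moreover, $\HH^j(\X;\Zl)$ is killed by $\ell$ for $j\ge1$.
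\end{lem}

\begin{proof}
Let $\tilde\X$ be the simplicial cone of $\check C(X)\to\Spec k$. For $j\geq1$,
the boundary map identifies $\HH^j(\X;A)$ with the reduced group
$\HH^{j+1}(\tilde\X;A)$. By Lemma~\ref{lem:BL}, $H$ is then the whole reduced
mod-$\ell$ cohomology of $\tilde\X$.

By Theorem~\ref{thm:family}(b), $X$ has a point in the field
$k(\sqrt[\ell]{a_1})$, so $\tilde\X$ is contractible over that field. By
transfer, the reduced cohomology of $\tilde\X$ with coefficients in $\Zl$ is
killed by $\ell$. This proves the last assertion, and also the case $i=0$.

For $i\ge1$ we use \cite[Theorem 3.2]{V2}, which is valid whenever
$\mathrm{char}\,k\ne\ell$. It says that $Q_i$ is exact on the reduced cohomology
of $\tilde\X$ if $X$ receives a morphism from a smooth projective variety of
dimension $\ell^i-1$ with $s_{\ell^i-1}\not\equiv0\pmod{\ell^2}$. By
Theorem~\ref{thm:family}(b), $V_{(a_1,\dots,a_{i+1})}$ is such a variety.
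\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}(i) and (ii)]
Put $Q=Q_{n-1}\cdots Q_0$. Since $1+\ell+\dots+\ell^{n-1}=r-1$, it maps
$\HH^1(\X)$ to $\HH^r(\X)$. The operation $Q_{i-1}\cdots Q_0$ maps $\HH^1(\X)$
to $\HH^j(\X)$ with $j=1+(\ell^i-1)/(\ell-1)\le\ell^i$. By
Lemma~\ref{lem:margolis}, $Q$ is therefore injective on $\HH^1(\X)$.

In particular, $Q\delta$ is a nonzero element of
$H^{2b\ell+2,b\ell}(\X,\Z/\ell)$. By Proposition~\ref{prop:period} and
Lemma~\ref{lem:BL}, this group is generated by the reduction of $\eta$. Thus
\begin{equation}\label{eq:Qdelta}
Q\delta=c\,\eta\qquad\text{for some }c\in(\Z/\ell)^\times,
\end{equation}
and by \eqref{eq:cartan} we have $Q(\delta y)=c\,\eta y$ for all
$y\in K^M_*(k)/\ell$.

Let $x\in\HH^1(\X)$. By Proposition~\ref{prop:period}, $Qx=c\,\eta y$ for some
$y\in K^M_*(k)/\ell$. Since $Q$ is injective, $x=\delta y$. By
Lemma~\ref{lem:BL}, this proves (i).

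If $\ua\cup y=0$, then $\delta y=0$, and hence $\eta y=0$. By
Proposition~\ref{prop:period}, $y$ is in the image of $\iota^*$. By
Remark~\ref{rem:iota}, $\iota^*$ is the restriction of $\lambda\pi_*$ to the
summand $\HH^d(R)$ of $\HH^d(X)=\bigoplus_iA_0(X,K_i)/\ell$. Hence $y$ is a sum
of norms from closed points of $X$, which proves (ii).
\end{proof}

\section{The first term}\label{sec:first}

To prove that $\pi_*$ is injective, we show that the first group in the sequence
of Proposition~\ref{prop:period} vanishes when $A=\Zl$. We need a standard fact
about modules over an exterior algebra (cf.\ \cite{AM}).

\begin{lem}\label{lem:socle}
Let $H$ be a graded vector space which is bounded below. Let $Q_0,\dots,Q_m$ be
anticommuting operators on $H$, where $Q_i$ has degree $\ell^i$ and
$\ker Q_i=Q_iH$. Then every element killed by all the $Q_i$ lies in
$Q_m\cdots Q_0H$.
\end{lem}

\begin{proof}
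We use induction on $m$, the case $m=0$ being the hypothesis. Put
$H'=\ker Q_m=Q_mH$. For $i<m$, the sequence
\[
0\to H'\to H\map{Q_m}H'\to0
\]
is an exact sequence of complexes with differential $\pm Q_i$, and its middle
term is acyclic. Hence the $Q_i$-homology of $H'$ in degree $t+\ell^m$ is
isomorphic to that in degree $t+\ell^i$, for every $t$. As $H'$ is bounded
below, this homology is zero. Now apply the inductive hypothesis to $H'$.
\end{proof}

\begin{prop}\label{prop:vanish}
$\HH^{r-1}(\X;\Zl)=0$.
\end{prop}

\begin{proof}
This group is killed by $\ell$ (Lemma~\ref{lem:margolis}), so it injects into
$\HH^{r-1}(\X)$. Let $z$ be in the image; then $Q_0z=0$.

Let $1\le i<n$. The class $Q_iz$ lies in $\HH^{r+\ell^i-1}(\X)$, so by
Proposition~\ref{prop:period} we can write $Q_iz=h\eta$ with
$h\in\HH^{\ell^i-1}(\X)$. By \eqref{eq:Qdelta}, $\eta$ is killed by
$Q_0,\dots,Q_{n-1}$, so \eqref{eq:cartan} gives
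\[
0=Q_iQ_iz=(Q_ih)\,\eta.
\]
Proposition~\ref{prop:period} now implies that $Q_ih=0$, and
Lemma~\ref{lem:margolis} implies that $h=0$.

Thus $z$ is killed by $Q_0,\dots,Q_{n-1}$. By Lemma~\ref{lem:socle}, it lies in
$QH$, where $H=\bigoplus_{j\ge1}\HH^j(\X)$. But $QH$ is concentrated in degrees
$\ge r$, so $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}(iii)]
Let $z\in A_0(X,K_i)_{(\ell)}$ satisfy $\pi_*z=0$, and regard $z$ as an element
of $\HH^d(X;\Zl)$ using \eqref{eq:A0}. Under this identification $e^*$
corresponds to $(e^t)_*$. By Remark~\ref{rem:iota} and Lemma~\ref{lem:corr}, $z$
and $e^*z$ have the same class in $\bA(X,K_i)_{(\ell)}$. So we may assume that
$z\in\HH^d(R;\Zl)$.

Then $\iota^*z$ is the image of $\lambda\pi_*z=0$. By
Propositions~\ref{prop:period} and \ref{prop:vanish}, $z$ lies in
$\theta^*\HH^{b\ell}(R;\Zl)$. If $n\ge2$, this group is zero because $b\ell>d$.
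If $n=1$, we may use the Rost complex with $\theta=1-\sigma$, and the image of
$\theta^*$ vanishes in $\bA(X,K_i)_{(\ell)}$ by Lemma~\ref{lem:corr}.
\end{proof}

\section{Generators of the annihilator}\label{sec:gens}

It remains to prove Theorem~\ref{thm:special}(iv). We use the lemma of Bass and
Tate \cite[5.3]{BT}: if $F$ is $\ell$-special and $[L:F]=\ell$, then $K^M_i(L)$
is generated by the products $\{\beta\}\cup y$ with $\beta\in L^\times$ and
$y\in K^M_{i-1}(F)$, for all $i\ge1$. We also use the main step in Rost's proof
of the Norm Principle.

\begin{thm}[{Rost; \cite[Theorem 9.6]{HW09}}]\label{thm:factor}
Let $\ell$ be odd, $n\ge2$, and $k$ an $\ell$-special field of
characteristic~$0$. Let $E/k$ be an extension of degree $\ell$ which does not
split $\ua$, and let $L/E$ be a splitting field of degree $\ell$. For every
$\beta\in L^\times$, there are finitely many splitting fields $M_j$ of degree
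$\ell$ over $k$, and elements $\gamma_j\in(EM_j)^\times$, such that
\[
N_{L/E}(\beta)=\prod\nolimits_jN_{EM_j/E}(\gamma_j).
\]
\end{thm}

In \cite{HW09} the fields $L$ and $M_j$ appear as residue fields of a norm
variety. This makes no difference, since a norm variety has a point in every
$\ell$-special splitting field.

\begin{proof}[Proof of Theorem~\ref{thm:special}(iv)]
For an $\ell$-special field $F$ over $k$ which does not split $\ua$, let $I(F)$
be the sum of the groups $N_{M/F}\bigl(K^M_*(M)/\ell\bigr)$ over all splitting
fields $M$ of degree $\ell$ over $F$. By the Bass--Tate lemma and the projection
formula, $I(F)$ is the ideal generated by the norms $N_{M/F}(\beta)$,
$\beta\in M^\times$. It is contained in the annihilator of $\ua_F$, and we must
show that $\ann(\ua)\subseteq I(k)$.

If $n=1$, this follows from (ii), since every splitting field contains
$k(\sqrt[\ell]{a_1})$. Assume that $n\ge2$, and suppose first that
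$\mathrm{char}\,k=0$. For $\ell=2$ the assertion is \cite[3.2]{OVV}, so let
$\ell$ be odd.

We claim that $N_{E/k}I(E)\subseteq I(k)$ whenever $[E:k]=\ell$ and $E$ does not
split $\ua$. The group $I(E)$ is generated by elements
$\{N_{L/E}\beta\}\cup y$, with $L$ and $\beta$ as in Theorem~\ref{thm:factor}
and $y\in K^M_*(E)/\ell$. By that theorem and the projection formula,
\[
N_{E/k}\bigl(\{N_{L/E}\beta\}\cup y\bigr)
=\sum_jN_{EM_j/k}\bigl(\{\gamma_j\}\cup y\bigr)
=\sum_jN_{M_j/k}\,N_{EM_j/M_j}\bigl(\{\gamma_j\}\cup y\bigr).
\]
The right side lies in $I(k)$, which proves the claim.

Now let $L$ be any finite splitting field. We show that norms from $L$ lie in
$I(k)$, by induction on $[L:k]$ and for all $k$ at once. Choose $E\subseteq L$
of degree $\ell$ over $k$. If $E$ splits $\ua$ there is nothing to prove.
Otherwise norms from $L$ to $E$ lie in $I(E)$ by induction, and the claim
applies. By (ii), $\ann(\ua)\subseteq I(k)$.

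Finally, suppose that $\mathrm{char}\,k>0$, and let $y\in\ann(\ua)$. Let $K$ be
the fraction field of $W(k)$. Then $\tilde y$ annihilates $\tilde{\ua}\neq0$
over $K$. Apply the case of characteristic~$0$ to an $\ell$-special closure of
$K$. Over some finite extension $K_1/K$ of degree prime to $\ell$, we get
\[
\tilde y=\sum\nolimits_j\{N_{L_j/K_1}\beta_j\}\cup y_j,
\]
where each $L_j/K_1$ has degree $\ell$ and splits $\tilde{\ua}$.

The field $K_1$ is complete, and its residue field is $k$ because $k$ is
$\ell$-special. The residue field $l_j$ of $L_j$ splits $\ua$, so $l_j\ne k$.
Hence $L_j/K_1$ is unramified and $[l_j:k]=\ell$. Let $\varpi$ be a uniformizer
of $K_1$. Multiplying $\beta_j$ by a power of $\varpi$ changes its norm by an
$\ell$-th power, so we may assume that $\beta_j$ is a unit. Applying $s_\varpi$
gives
\[
y=\sum\nolimits_j\{N_{l_j/k}\bar\beta_j\}\cup s_\varpi(y_j)\in I(k).\qedhere
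\]
\end{proof}

Theorem~\ref{thm:special}, and with it Theorems~\ref{thm:main} and
\ref{thm:seq}, is now proved. We end with a case of Question~\ref{q:degree1} in
which $k$ need not be $\ell$-special. The argument adapts the use of reciprocity
in \cite[\S3]{OVV}.

\begin{prop}\label{prop:three}
If $\ell=3$, $n=2$ and $\zeta\in k$, then $\ann(\ua)$ is generated in degree
one.
\end{prop}

\begin{proof}
For a field $F$ over $k$, let $J(F)$ be the ideal of $K^M_*(F)/3$ generated by
the elements of degree $\le1$ which annihilate $\ua_F$. It is the whole ring if
$F$ splits $\ua$. By Theorem~\ref{thm:main}(b), it suffices to show that
$N_{L/F}J(L)\subseteq J(F)$ for every $F$ and every finite simple extension
$L/F$. We may assume that $\ua_F\ne0$. Call a closed point $P$ of $\PP^1_F$
\emph{split} if $F(P)$ splits $\ua$.

Each residue map $\partial_P$ sends $J(F(t))$ into $J(F(P))$. This is clear if
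$P$ is split. Suppose that it is not, and that $\{\ua,u\}=0$ over $F(t)$. Taking
the residue shows that $3$ divides $v_P(u)$. Up to cubes, $u$ is then a unit at
$P$, and $\{\ua,\bar u\}=0$. The assertion follows from the formula
$\partial_P(\{u\}\cup y)=\pm\{\bar u\}\cup\partial_Py$.

Identify closed points of the affine line with monic irreducible polynomials.
Give $P$ the weight $\frac7{12}\deg P$ if it is split, and $\deg P$ otherwise.
We show that $N_{F(P)/F}J(F(P))\subseteq J(F)$ by induction on the weight. Let
$m=\deg P\ge2$, and let $\tau$ be the image of $t$ in $F(P)$. By Weil
reciprocity and the previous paragraph, it is enough to write each member of a
set of additive generators of $J(F(P))$ as the residue at $P$ of an element of
$J(F(t))$, whose other residues on the affine line occur at points of smaller
weight.

Suppose that $P$ is split. Then $\{\ua,P\}$ is unramified on the affine line,
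hence constant, and it specializes to zero at infinity. So $\{P\}\in J(F(t))$.
The polynomials of degree $\le m/2$ form a subspace of $F(P)$ of dimension
$>m/2$, so every element of $F(P)^\times$ is a quotient of two of them. Thus
$K^M_i(F(P))$ is generated by the symbols $\{g_1(\tau),\dots,g_i(\tau)\}$ with
$\deg g_j\le m/2$. The element $\{P,g_1,\dots,g_i\}$ has the required properties
up to sign, since $m/2<7m/12$.

Suppose that $P$ is not split, and let $A$ be the cyclic $F$-algebra attached to
$\ua$. By \cite[12.2]{MS}, $J(F(P))$ is generated as an ideal by the reduced
norms of the division algebra $A_{F(P)}$. By the same dimension count, every
element of $A_{F(P)}^\times$ is a quotient of two elements $f(\tau)$, where
$f\in A[t]$ and $\deg f\le m/2$. So $J(F(P))$ is additively generated by the
residues at $P$ of the symbols
\[
\{\Nrd f,g_2,\dots,g_i,P\}\in J(F(t)),\qquad\deg f\le m/2,\quad\deg g_j<m,
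\]
in which $\Nrd f$ and the $g_j$ are prime to $P$. The factors of the $g_j$ have
weight $<m$. The polynomial $\Nrd f$ has degree $\le3m/2$, so its split factors
have weight $\le7m/8$. Its other factors occur with multiplicity divisible by
$3$, so they have weight $\le m/2$. This completes the induction.
\end{proof}

\begin{thebibliography}{HW09}

\bibitem[AM]{AM}
J. F. Adams and H. R. Margolis,
\emph{Modules over the Steenrod algebra}, Topology 10 (1971), 271--282.

\bibitem[BT]{BT}
H. Bass and J. Tate,
\emph{The Milnor ring of a global field},
Lecture Notes in Math. 342, Springer, 1973, 349--446.

\bibitem[B]{B}
D. Bergh,
\emph{Functorial destackification of tame stacks with abelian stabilisers},
Compos. Math. 153 (2017), 1257--1315; arXiv:1409.5713.

\bibitem[F]{F}
W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[HW09]{HW09}
C. Haesemeyer and C. Weibel,
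\emph{Norm varieties and the chain lemma (after Markus Rost)},
Abel Symposia 4, Springer, 2009, 95--130; arXiv:0806.3421.

\bibitem[HW]{HW}
C. Haesemeyer and C. Weibel,
\emph{The norm residue theorem in motivic cohomology},
Annals of Math. Studies 200, Princeton University Press, 2019.

\bibitem[MS]{MS}
A. Merkurjev and A. Suslin,
\emph{$K$-cohomology of Severi--Brauer varieties and the norm residue
homomorphism}, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982), 1011--1046.

\bibitem[MS2]{MS2}
A. Merkurjev and A. Suslin,
\emph{Motivic cohomology of the simplicial motive of a Rost variety},
J. Pure Appl. Algebra 214 (2010), 2017--2026.

\bibitem[OVV]{OVV}
D. Orlov, A. Vishik and V. Voevodsky,
\emph{An exact sequence for $K^M_*/2$ with applications to quadratic forms},
Ann. of Math. 165 (2007), 1--13.

\bibitem[P]{P}
L. Positselski,
\emph{Galois cohomology of certain field extensions and the divisible case of
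the Milnor--Kato conjecture}, $K$-Theory 36 (2005), 33--50; arXiv:math/0209037.

\bibitem[R]{R}
M. Rost, \emph{Chow groups with coefficients}, Doc. Math. 1 (1996), 319--393.

\bibitem[SJ]{SJ}
A. Suslin and S. Joukhovitski,
\emph{Norm varieties}, J. Pure Appl. Algebra 206 (2006), 245--276.

\bibitem[V/2]{V2}
V. Voevodsky,
\emph{Motivic cohomology with $\mathbf{Z}/2$-coefficients},
Publ. Math. Inst. Hautes \'Etudes Sci. 98 (2003), 59--104.

\bibitem[V-ops]{Vops}
V. Voevodsky,
\emph{Reduced power operations in motivic cohomology},
Publ. Math. Inst. Hautes \'Etudes Sci. 98 (2003), 1--57.

\bibitem[V/l]{Vl}
V. Voevodsky,
\emph{On motivic cohomology with $\mathbf{Z}/l$-coefficients},
Ann. of Math. 174 (2011), 401--438.

\bibitem[WZ]{WZ}
C. Weibel and I. Zakharevich,
\emph{Principal ideals in mod-$\ell$ Milnor $K$-theory},
arXiv:1507.03035.

\bibitem[Y]{Y}
N. Yagita,
\emph{Algebraic $BP$-theory and norm varieties},
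Hokkaido Math. J. 41 (2012), 275--316.

\end{thebibliography}

\end{document}
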